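\documentclass[12pt]{report}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\tw}{\tilde\omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\renewcommand{\qedsymbol}{$\blacksquare$}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[chapter]
\newtheorem{notation}[definition]{Notation}
\newtheorem{observation}[definition]{Observation}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\title{Rieffel's characterization of deformed multiplication operators for all $C^*$-algebras,\\ with the exact loss of derivatives}
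\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a $C^*$-algebra and $J$ a skew-symmetric matrix of rank $2r$. Rieffel conjectured that the Heisenberg-smooth operators on $L^2(\R^n)\otimes A$ commuting with the right deformed multiplications are the left deformed multiplications $L_F$. This is known for unital $A$. We prove it for every $A$, with $F$ taking values in the multiplier algebra, and we find its optimal form for finitely many derivatives. For any two classes $C^{k,\omega}$ and $C^{l,\tw}$, we give a necessary and sufficient condition for the first regularity of the operator to imply the second regularity of $F$, and likewise from $F$ to the operator. Passing from the operator to $F$ costs exactly $2r$ derivatives. Passing from $F$ to the operator costs exactly $r$ derivatives if $A$ is subhomogeneous, and $2r$ otherwise. At each endpoint the Dini condition is necessary and sufficient. We also prove Cordes' characterization of pseudodifferential operators for every $A$, in the same optimal form.
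\end{abstract}

\tableofcontents

\chapter*{Introduction}
\addcontentsline{toc}{chapter}{Introduction}

Let $A\neq0$ be a $C^*$-algebra, not necessarily unital or separable, and let $M(A)$ be its multiplier algebra. The $A$-valued Schwartz space $S^A(\R^n)$ carries the inner product $\ip fg=\int f(x)^*g(x)\,dx$. Its completion is the Hilbert module $E=L^2(\R^n)\otimes A$, and $B^*(E)$ denotes the algebra of adjointable operators on $E$. We write $CB^\infty$ for smooth functions whose derivatives of all orders are bounded.

A real skew-symmetric $n\times n$ matrix $J$, of rank $2r$, determines Rieffel's deformed product \cite{Rieffel}, the oscillatory integral
\[
F\times_JG(x)=(2\pi)^{-n}\iint F(x+Ju)\,G(x+v)\,e^{iu\cdot v}\,du\,dv .
\]
As in \cite{Merklen}, a factor $2\pi$ is absorbed in $J$. Put $L_Fg=F\times_Jg$ and $R_gf=f\times_Jg$.

Let $\tau_zg(x)=g(x-z)$ and $U_{z,\zeta}g(x)=e^{i\zeta\cdot x}g(x-z)$. An operator $T\in B^*(E)$ is \emph{Heisenberg-smooth} if $(z,\zeta)\mapsto U_{z,\zeta}^{-1}TU_{z,\zeta}$ is smooth in norm. It is \emph{translation-smooth} if $z\mapsto\tau_{-z}T\tau_z$ is smooth in norm. Rieffel's conjecture \cite[Chapter 4]{Rieffel} says that the Heisenberg-smooth operators commuting with the right multiplications are exactly the $L_F$ with $F\in CB^\infty(\R^n,A)$.

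Melo and Merklen \cite{MM1} obtained the case $A=\C$ from the theorem of Cordes \cite{Cordes}, which identifies the Heisenberg-smooth operators on $L^2(\R^n)$ with the operators $a(x,D)$, $a\in CB^\infty(\R^{2n})$. Merklen's thesis \cite{Merklen} proves the conjecture for separable $A$ under the hypothesis that Cordes' theorem holds for $A$-valued symbols. That hypothesis was verified for commutative separable unital algebras and for matrices over them \cite{MM2,MM3}. Cabral and Melo \cite{CM} then proved Rieffel's conjecture for every unital $A$ by another route. These characterizations all involve infinitely many derivatives.

With finitely many derivatives, the passage from symbol to operator is the subject of the Calder\'on--Vaillancourt theorem. For scalar symbols on $\R^{2r}$, H\"older regularity of any order greater than $r$ suffices. For this, for the critical role of the exponent $r$, and for endpoint results in spaces of Besov type, see \cite{CoM,Hwang,B1,B2}. For operator-valued Weyl symbols any order greater than $2r$ suffices, by way of Sj\"ostrand's class \cite{GH,Wahlberg}. Finite-order estimates from operator to symbol are contained in Cordes' method; see also Fulsche and van Luijk \cite{FvL}.

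In Chapter 1 we state our main result, Theorem \ref{main}. Say that a function is of class $C^{k,\omega}$ if it has $k$ bounded derivatives, the last ones with modulus of continuity $O(\omega)$. For an operator this refers to $z\mapsto\tau_{-z}T\tau_z$. Consider the condition
\begin{equation}\tag{$C_d$}
\int_0^1\min\{1,t/s\}\,s^{k-l-d-1}\,\omega(s)\,ds\le C\,\tw(t)\qquad(0<t\le1).
\end{equation}
Let $J\ne0$. Every operator of class $C^{k,\omega}$ commuting with the $R_g$ is an $L_F$ with $F$ of class $C^{l,\tw}$ if and only if $(C_{2r})$ holds. Every $F$ of class $C^{k,\omega}$ gives an operator of class $C^{l,\tw}$ if and only if $(C_{d(A)})$ holds. Here $d(A)=r$ if $A$ is \emph{subhomogeneous}, that is, if its irreducible representations have bounded finite dimension, and $d(A)=2r$ otherwise.

Chapter 2 contains the upper estimates. They already give Rieffel's characterization for every $A$, with $M(A)$-valued symbols (Theorem \ref{smooth}). The conjecture in its original wording turns out to hold exactly when $A$ is unital. The method of this chapter is that of Cordes \cite{Cordes} and Kato \cite{Kato}, in the form due to Werner \cite{Werner} that is used in \cite{FvL}. We apply it one frequency scale at a time, with test functions adapted to $J$.

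Chapter 3 constructs the examples that make the conditions necessary. The hardest case is that of scalar symbols, where all scales must contribute at once while the pieces of the symbol have disjoint supports. We achieve this by placing coherent states on a random Cantor set and the symbol in its gaps. To our knowledge the necessity of $(C_d)$ at the endpoints is new even for $A=\C$, and so is the dependence of the loss on $A$.

In Chapter 4 we finish the proof of the main theorem. We then prove Cordes' characterization for every $A$, with its exact loss (Theorem \ref{cordes}). In particular the hypothesis of \cite{Merklen} holds for all unital algebras. Appendix A contains a Littlewood--Paley argument, and Appendix B lists the formulas of the Weyl calculus that we use.

\chapter{}

This chapter defines the classes of operators and symbols, states the main theorem, and reduces it to estimates at a single frequency scale. Inner products are linear in the second variable. Operators on $L^2(\R^n)$ act on $E$ through the first tensor factor. The letters $c,C$ denote positive constants that may change from line to line.

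\begin{definition}
An \emph{$\R^n$-space} is a Banach space $X$ with a strongly continuous action $\alpha$ of $\R^n$ by linear isometries. We write $\partial^\beta x$ for the derivatives at $0$ of the orbit $z\mapsto\alpha_zx$, and $X^\infty$ for the space of smooth vectors.

A \emph{modulus} is a nondecreasing function $\omega:(0,\infty)\to(0,\infty)$ with $\omega(t)/t$ nonincreasing. Thus $\omega(st)\le\max\{1,s\}\,\omega(t)$. For an integer $k\ge0$, the Banach space $X^{k,\omega}$ consists of the vectors with orbit of class $C^k$ for which
\[
\|x\|_{k,\omega}=\max_{|\beta|\le k}\|\partial^\beta x\|+\max_{|\beta|=k}\ \sup_{z\ne0}\frac{\|\alpha_z\partial^\beta x-\partial^\beta x\|}{\omega(|z|)}<\infty .
\]
A constant modulus is allowed. It gives the space $X^k$ of all vectors with orbit of class $C^k$.
\end{definition}

\begin{notation}
If $m(p)=\int\kappa(z)e^{ip\cdot z}dz$ is a Schwartz function, put $m(D)x=\int\kappa(z)\alpha_zx\,dz$ and $m_R(p)=m(p/R)$. Then $m(D)m'(D)=(mm')(D)$, $\partial^\beta m(D)=((ip)^\beta m)(D)$, and $\|m_R(D)\|\le\|\kappa\|_{L^1}$ for all $R>0$.
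\end{notation}

\begin{notation}
Left and right deformed multiplication by $e^{ip\cdot x}$ are the unitaries
\[
\lambda(p)g(x)=e^{ip\cdot x}g(x+Jp),\qquad \rho(p)g(x)=e^{ip\cdot x}g(x-Jp).
\]
Each $\lambda(p)$ commutes with each $\rho(q)$, and $\tau_{-z}\lambda(p)\tau_z=e^{ip\cdot z}\lambda(p)$. For scalar $f,g\in S(\R^n)$, define $W_{f,g}\in S(\R^n)$ by
\[
\int e^{ip\cdot x}W_{f,g}(x)\,dx=\ip f{\lambda(p)g}.
\]
The map $\iota_g:A\to E$, $a\mapsto g\otimes a$, is adjointable. The \emph{slices} of $T\in B^*(E)$ are the elements
\[
T[f,g]=\iota_f^*T\iota_g\in B^*(A)=M(A).
\]
They determine $T$, and $\|T[f,g]\|\le\|T\|\|f\|\|g\|$.
\end{notation}

\begin{definition}\label{defL}
Let $\cB$ be the $\R^n$-space of bounded uniformly continuous functions $\R^n\to M(A)$, with $\alpha_zF=F(\cdot+z)$. Thus $\cB^\infty=CB^\infty(\R^n,M(A))$. For operators put $\alpha_zT=\tau_{-z}T\tau_z$. Let $\cC$ be the space of those $T\in B^*(E)$ that commute with $R_g$ for all $g\in S^A(\R^n)$ and have a norm-continuous orbit. We write $T=L_F$, and call $F$ the \emph{symbol} of $T$, if
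\begin{equation}\label{LF}
T[f,g]=\int F(x)W_{f,g}(x)\,dx\qquad\text{for all }f,g\in S(\R^n).
\end{equation}
\end{definition}

\begin{observation}\label{agree}
This agrees with Rieffel's definition. For Schwartz $g$,
\[
F\times_Jg(x)=(2\pi)^{-n/2}\int e^{ix\cdot\xi}F(x-J\xi)\,\hat g(\xi)\,d\xi,
\]
and the right side makes sense for all $F\in\cB$. So $\int\bar f\,(F\times_Jg)$ is the integral of $F$ against a finite measure. Taking $F=e^{ip\cdot x}$ identifies that measure as $W_{f,g}\,dx$.
\end{observation}

\begin{theorem}\label{main}
Let $A\ne0$ be a $C^*$-algebra and let $J$ have rank $2r>0$. Let $k,l\ge0$ be integers and let $\omega,\tw$ be moduli.
\begin{enumerate}
\item[(a)] Every $T\in\cC^{k,\omega}$ equals $L_F$ for some $F\in\cB^{l,\tw}$ if and only if $(C_{2r})$ holds.
\item[(b)] Every $F\in\cB^{k,\omega}$ is the symbol of some $T\in\cC^{l,\tw}$ if and only if $(C_{d(A)})$ holds, where $d(A)=r$ if $A$ is subhomogeneous and $d(A)=2r$ otherwise.
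\end{enumerate}
\end{theorem}

The proof is completed in Chapter 4. We begin with the commutation condition. For separable $A$, the second assertion of the next lemma is in \cite[Chapter 2]{Merklen}.

\begin{lemma}\label{comm}
An operator $T\in B^*(E)$ commutes with all $R_g$, $g\in S^A(\R^n)$, if and only if it commutes with all $\rho(q)$. In that case $U_{z,\zeta}^{-1}TU_{z,\zeta}=\alpha_{z-J\zeta}T$.
\end{lemma}

\begin{proof}
We have $R_gf=(2\pi)^{-n/2}\int(\rho(q)f)\,\hat g(q)\,dq$, a Bochner integral in $E$. Since $T$ is bounded and $A$-linear, commuting with $\rho$ implies commuting with $R_g$. Conversely, take $\hat g=h\otimes a$. Then $\int h(q)\,([T,\rho(q)]f)\,a\,dq=0$ for all $h\in S(\R^n)$ and $a\in A$. The function $[T,\rho(q)]f$ is bounded and continuous in $q$, so it vanishes. The last assertion follows from $U_{z,\zeta}=\rho(\zeta)\tau_{z-J\zeta}$.
\end{proof}

\begin{observation}\label{cov}
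Since $\tau_z$ and $\rho(q)$ commute up to a scalar, $\cC$ is an $\R^n$-space. We have $W_{\rho(q)f,\rho(q)g}=W_{f,g}$ and $W_{\tau_zf,\tau_zg}=W_{f,g}(\cdot-z)$. Hence, if $T=L_F$, then $T$ commutes with $\rho$ and $\alpha_zT=L_{\alpha_zF}$. The relation $T=L_F$ is also preserved by norm limits of the pair $(T,F)$.
\end{observation}

An invertible linear change of variables $S$ replaces $J$ by $S^{-1}JS^{-t}$ and $F$ by $F\circ S$, and it preserves all the classes above. So we assume from now on that
\[
x=(X,y)\in\R^{2r}\times\R^{n-2r},\qquad J(X,y)=(\tfrac12\sigma X,0),
\]
where $\sigma$ is the standard symplectic matrix. The space $H=L^2(\R^r)$, the Weyl operators $w(P)$ and the Weyl quantization $a^w$ are recalled in Appendix B.

\begin{lemma}\label{normal}
(a) The span of the $\lambda(p)$ is weak*-dense in the commutant of $\rho$ in $B(L^2(\R^n))$.

(b) Let $A$ be $\C$ or a matrix algebra. Under a unitary map $L^2(\R^n)\cong H\otimes H\otimes L^2(\R^{n-2r})$, an operator $L_F$ acts on the fibre over $y$ as $F(\cdot,y)^w\otimes1$.
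\end{lemma}

\begin{proof}
The unitary sends a function of $X$ to a constant multiple of the kernel of its Weyl quantization. By \eqref{ccr}, $\lambda(P,0)$ and $\rho(P,0)$ become left and right multiplication by $w(P)$. Hence
\[
\lambda(P,p')=w(P)\otimes1\otimes e^{ip'\cdot y},\qquad\rho(P,p')=1\otimes w(P)^t\otimes e^{ip'\cdot y}.
\]
As $w$ is irreducible, the commutant of $\rho$ is $B(H)\,\bar\otimes\,1\,\bar\otimes\,L^\infty(\R^{n-2r})$. This is the von Neumann algebra generated by the $\lambda(p)$, whose span is a $*$-algebra. This proves (a).

For $f=f_1\otimes f_2\otimes f_3$ and $g=g_1\otimes g_2\otimes g_3$ with Schwartz factors, the formula for $\lambda$ gives
\[
W_{f,g}(X,y)=W^w_{f_1,g_1}(X)\,\ip{f_2}{g_2}\,\overline{f_3(y)}g_3(y).
\]
Inserting this in \eqref{LF} proves (b).
\end{proof}

\begin{observation}\label{reps}
Let $\pi$ be an irreducible representation of $A$ on $H_\pi$, extended to $M(A)$. Each $T\in B^*(E)$ induces an operator $T_\pi$ on $E\otimes_\pi H_\pi=L^2(\R^n)\otimes H_\pi$, with slices $\pi(T[f,g])$; see \cite[Chapter 4]{Lance}. The $*$-homomorphism $T\mapsto\bigoplus_\pi T_\pi$ is injective. Therefore
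\[
\|T\|=\sup_\pi\|T_\pi\|,\qquad (L_F)_\pi=L_{\pi\circ F}.
\]
\end{observation}

We now isolate what has to be proved about the maps $T\mapsto F$ and $F\mapsto T$.

\begin{definition}\label{loss}
A \emph{correspondence} between $\R^n$-spaces $X$ and $Y$ is a linear map $x\mapsto x^\sharp\in Y$, defined on a subspace of $X$, whose graph is closed and invariant under $\alpha\times\alpha$. Such a map commutes with $m(D)$, and with $\partial^\beta$ when both derivatives exist.

Let $d\geq0$ be an integer. The correspondence has \emph{loss at most $d$} if, for each $\theta\in C_c^\infty(\R^n)$, all vectors $\theta_R(D)x$ lie in its domain and
\[
\|(\theta_R(D)x)^\sharp\|\le C_\theta R^d\|x\|\qquad(x\in X,\ R\ge1).
\]
By rescaling, it is enough to check this for $\theta$ supported in the unit ball.

It has \emph{loss exactly $d$} if, in addition, for all integers $l,M\ge0$ there are $j_0,c,C>0$ with the following property. For every finitely supported sequence $c_j\ge0$, $j\ge j_0$, there are $x_j\in X^\infty$ such that
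\begin{align}
\Big\|\sum s_j\,\partial^\beta x_j\Big\|&\le C\max_j|s_j|\,3^{j|\beta|}\qquad(s_j\in\C,\ |\beta|\le M),\label{orth}\\
\Big\|\partial_1^l\Big(\sum c_jx_j\Big)^\sharp\Big\|&\ge c\sum c_j\,3^{j(d+l)}.\label{low}
\end{align}
The sums run over the support of $(c_j)$.
\end{definition}

The left side of \eqref{low} makes sense by part (a) of the following proposition, which is proved in Appendix A.

\begin{proposition}\label{transfer}
(a) If a correspondence has loss at most $d$ and $(C_d)$ holds, then it is defined on $X^{k,\omega}$ and maps it into $Y^{l,\tw}$. In particular it maps $X^\infty$ into $Y^\infty$.

(b) If it has loss exactly $d\ge1$ and maps all of $X^{k,\omega}$ into $Y^{l,\tw}$, then $(C_d)$ holds.
\end{proposition}

\chapter{}

Here we bound the loss in both directions, and deduce Rieffel's characterization for every $C^*$-algebra. The case $J=0$ is allowed throughout this chapter.

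\begin{lemma}\label{kato}
Let $u,v\in S(\R^n)$ and $m(p)=\ip u{\lambda(p)v}$.

(a) If $T\in\cC$, then $G(x)=(\alpha_xT)[u,v]$ belongs to $\cB$, $\|G\|\le\|u\|\|v\|\|T\|$, and $m(D)T=L_G$.

(b) If $F\in\cB$, then $\bar m(D)F$ is the symbol of some $T\in\cC$ with $\|T\|\le\|u\|\|v\|\|F\|$.
\end{lemma}

\begin{proof}
(a) Only the identity needs proof. It says that, for $f,g\in S(\R^n)$,
\[
\int W_{u,v}(x)\,T[\tau_xf,\tau_xg]\,dx=\int W_{f,g}(x)\,T[\tau_xu,\tau_xv]\,dx .
\]
It suffices to check this after applying a state $\phi$ of $M(A)$. The form $\phi(T[f,g])$ defines a bounded operator on $L^2(\R^n)$ that commutes with $\rho$. Both sides are weak*-continuous linear functions of that operator. At $\lambda(p)$ both equal $\ip u{\lambda(p)v}\ip f{\lambda(p)g}$. Now apply Lemma \ref{normal}(a).

(b) Define $V_u:L^2(\R^n)\to L^2(\R^{2n})$ by $V_uf(z,\zeta)=(2\pi)^{-n/2}\ip{U_{z,\zeta}u}f$. Plancherel's theorem gives $\ip{V_uf}{V_vg}=\ip vu\ip fg$, so $\|V_u\|=\|u\|$. Multiplication by $F(z-J\zeta)$ is an adjointable operator $M_F$ on $L^2(\R^{2n})\otimes A$, of norm at most $\|F\|$. Put $T=V_u^*M_FV_v$. It has the stated norm bound, and
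\[
T[f,g]=\iint F(z-J\zeta)\,\overline{V_uf(z,\zeta)}\,V_vg(z,\zeta)\,dz\,d\zeta .
\]
Take first $F(x)=e^{ip\cdot x}$. Since $\lambda(p)U_{z,\zeta}\lambda(p)^*=e^{ip\cdot(z-J\zeta)}U_{z,\zeta}$, the integral equals
\[
\ip{V_{\lambda(p)^*u}\,\lambda(p)^*f}{V_vg}=\overline{m(p)}\,\ip f{\lambda(p)g}=\int(\bar m(D)F)\,W_{f,g}.
\]
For general $F$, both $T[f,g]$ and $\int(\bar m(D)F)W_{f,g}$ are integrals of $F$ against finite scalar measures. We have just seen that these measures have the same Fourier transform. So $T=L_{\bar m(D)F}$. By Observation \ref{cov}, $T$ commutes with $\rho$ and the bounded map $F\mapsto T$ is equivariant. Hence $T\in\cC$.
\end{proof}

\begin{lemma}\label{test}
There is a smooth function $\Phi$, positive on the closed unit ball, with the following property. For every $R\ge1$ there are $u,v\in S(\R^n)$ such that
\[
\|u\|\|v\|\le CR^{2r},\qquad \ip u{\lambda(p)v}=\Phi(p/R)\quad\text{for }|p|\le R .
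\]
\end{lemma}

\begin{proof}
Fix a nonzero even smooth function $\varphi\ge0$ supported in the unit ball. Let $\Phi(p)=\int\varphi(x)\cos(p\cdot x)\,dx$ and $u(x)=R^n\varphi(Rx)$. Then $\|u\|^2=CR^n$.

If $x\in\operatorname{supp}u$ and $|p|\le R$, then $x+Jp$ lies in the set $\{|X|\le2R,\ |y|\le1/R\}$. Choose a smooth $v$, with $0\le v\le1$, equal to $1$ on this set and supported in its double. Then $\|v\|^2\le CR^{2r-(n-2r)}$. For $|p|\le R$ we get $\ip u{\lambda(p)v}=\int u(x)e^{ip\cdot x}dx=\Phi(p/R)$.
\end{proof}

\begin{proposition}\label{upper}
The relation $T=L_F$ defines correspondences from $\cC$ to $\cB$ and from $\cB$ to $\cC$. Both have loss at most $2r$.
\end{proposition}

\begin{proof}
Let $\theta\in C_c^\infty$ be supported in the unit ball, and put $\eta=\theta/\Phi$. With $u,v$ from Lemma \ref{test} and $m(p)=\ip u{\lambda(p)v}$, we have $\theta_R=m\eta_R=\bar m\eta_R$. The operators $\eta_R(D)$ are bounded uniformly in $R$. So Lemma \ref{kato}, applied to $\eta_R(D)T$ and to $\eta_R(D)F$, gives both estimates.

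By Observation \ref{cov}, it remains to check that $T$ determines $F$. If $T=L_F$, then $m(D)F(x)=T[\tau_xu,\tau_xv]$, so
\begin{equation}\label{recover}
\theta_R(D)F=\eta_R(D)\big(x\mapsto T[\tau_xu,\tau_xv]\big).
\end{equation}
If $\theta(0)=1$, the left side tends uniformly to $F$ as $R\to\infty$.
\end{proof}

For scalar symbols, half as many derivatives suffice. Estimates of this kind are known \cite{Hwang,B2}; we include a short proof of the form we need.

\begin{lemma}\label{scalar}
For $a\in CB^\infty(\R^{2r})$ and $R\ge1$,
\[
\|a^w\|\le CR^r\,N_R(a),\qquad N_R(a)=\max_{|\beta|\le2r+1}R^{-|\beta|}\|\partial^\beta a\|_\infty .
\]
\end{lemma}

\begin{proof}
Let $\varphi_z$ be the coherent states of Appendix B. The map $f\mapsto(2\pi)^{-r/2}\ip{\varphi_z}f$ is an isometry of $H$ into $L^2(\R^{2r})$. So it suffices to bound the integral operator with kernel $G(z,z')=\ip{\varphi_z}{a^w\varphi_{z'}}$.

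Use the variables $\mu=(z+z')/2$ and $\zeta=\sigma(z-z')$, whose Jacobian is $1$. By \eqref{wig},
\[
|G|=\pi^{-r}\Big|\int a(\mu+X)\,e^{-|X|^2}e^{-i\zeta\cdot X}dX\Big|.
\]
Plancherel's theorem gives, for each $\mu$,
\[
\int(1+|\zeta|/R)^{4r+2}\,|G|^2\,d\zeta\le C\,N_R(a)^2 .
\]
Tile $\R^{2r}$ by the cubes $Q_\nu=R(\nu+[0,1)^{2r})$, $\nu\in\Z^{2r}$. On $Q_\nu\times Q_{\nu'}$ the point $\mu$ stays in a cube of side $R$, and $1+|\zeta|/R\ge c(1+|\nu-\nu'|)$. So this block of $G$ has Hilbert--Schmidt norm at most $CR^rN_R(a)(1+|\nu-\nu'|)^{-2r-1}$. Schur's test for the matrix of blocks concludes the proof.
\end{proof}

\begin{corollary}\label{subhom}
If $A$ is subhomogeneous, then $F\mapsto L_F$ has loss at most $r$.
\end{corollary}

\begin{proof}
Let $G=\theta_R(D)F$, so that $\|\partial^\beta G\|\le C_\beta R^{|\beta|}\|F\|$. For irreducible $\pi$, apply Lemma \ref{scalar} to the matrix entries of $\pi(G(\cdot,y))$. By Lemma \ref{normal}(b), $\|L_{\pi\circ G}\|\le C(\dim\pi)R^r\|F\|$. Now use Observation \ref{reps}.
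\end{proof}

\begin{theorem}\label{smooth}
Let $A$ be any $C^*$-algebra and $J$ any skew-symmetric matrix. For $T\in B^*(E)$ the following are equivalent:
\begin{enumerate}
\item[(i)] $T$ is Heisenberg-smooth and commutes with $R_g$ for all $g\in S^A(\R^n)$;
\item[(ii)] $T$ is translation-smooth and commutes with $R_g$ for all $g\in S^A(\R^n)$;
\item[(iii)] $T=L_F$ for some $F\in CB^\infty(\R^n,M(A))$.
\end{enumerate}
The function $F$ is unique, and every $F\in CB^\infty(\R^n,M(A))$ occurs. It takes values in $A$ if and only if all slices of $T$ lie in $A$. In particular, Rieffel's conjecture with $A$-valued symbols is true if and only if $A$ is unital.
\end{theorem}

\begin{proof}
Lemma \ref{comm} shows that (i) and (ii) are equivalent. By Propositions \ref{upper} and \ref{transfer}(a), the relation $T=L_F$ is a bijection between $\cC^\infty$ and $\cB^\infty$.

If $F$ is $A$-valued, the slices lie in $A$ by \eqref{LF}. If the slices lie in $A$, then \eqref{recover} shows that $F$ is a uniform limit of $A$-valued functions. Finally, the identity operator satisfies (i), and its symbol is the constant $1\in M(A)$.
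\end{proof}

\begin{observation}
Nothing changes if (i) also asks for commutation with $R_G$ on $S^A(\R^n)$ for all $G\in CB^\infty(\R^n,A)$. Each $L_F$ has this property, because the deformed product over $M(A)$ is associative \cite[2.14]{Rieffel}.
\end{observation}

\chapter{}

We now show that the bounds of Chapter 2 are attained, in the sense of Definition \ref{loss}. Let $r\ge1$, and fix $l$ and $M$. All our symbols will be independent of $y$. By Lemma \ref{normal}(b) and Observation \ref{reps}, a scalar symbol $a(X)$ then gives $\|L_a\|=\|a^w\|$, so we can compute on $H$.

\begin{proposition}\label{parity}
The correspondence $L_F\mapsto F$ has loss exactly $2r$.
\end{proposition}

\begin{proof}
Let $\mathcal N=\frac12(|t|^2+|D|^2-r)$ be the number operator on $H$. Its eigenvalue $\nu=0,1,\dots$ has multiplicity $\binom{\nu+r-1}{r-1}$. Its spectral projection $\Pi_j$ for the interval $[9^j,2\cdot9^j)$ therefore has rank $n_j\ge c\,3^{2rj}$. Let $\cI f(t)=f(-t)$, and put
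\[
S_j=\cI\,\Pi_j,\qquad T_j=(-1)^l3^{-jl}\,\partial_1^lS_j .
\]
These operators have Schwartz kernels, and hence Schwartz symbols.

By \eqref{covw}, the derivatives $\partial_i$ are commutators with the position and momentum operators $t_i,D_i$, up to factors $\pm i$. Each $t_i$ and $D_i$ changes the eigenvalue of $\mathcal N$ by $\pm1$, and has norm at most $C(1+\nu)^{1/2}$ on the spectral subspace for $[0,\nu]$. Hence $\|\partial^\beta S_j\|\le C_\beta3^{j|\beta|}$. Moreover, the ranges of $\partial^\beta S_j$ and of its adjoint lie in the spectral subspace for $[9^j-|\beta|,\,2\cdot9^j+|\beta|]$. For $|\beta|\le M+l$ and $j\ge j_0$ these subspaces are mutually orthogonal. So the $T_j$ satisfy \eqref{orth}.

By \eqref{covw}, \eqref{par} and $\cI w(P)\cI=w(-P)$, the symbol of $S_j$ is
\[
s_j(X)=2^r\Tr\big(\cI\,w(\sigma X)^*\,\cI\,\Pi_j\,w(\sigma X)\big)=2^r\Tr\big(\Pi_j\,w(2\sigma X)\big).
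\]
Thus $(-1)^l\partial_1^{2l}s_j(0)=2^r4^l\Tr(\Pi_jD_1^{2l})$. The projection $\Pi_j$ commutes with the Fourier transform and with permutations of the coordinates. Therefore
\[
\Tr(\Pi_jD_1^2)=\frac1{2r}\Tr\big(\Pi_j(2\mathcal N+r)\big)\ge\frac{9^jn_j}r .
\]
Jensen's inequality gives $\Tr(\Pi_jD_1^{2l})\ge n_j(9^j/r)^l$. So the symbol $b$ of $\sum c_jT_j$ satisfies
\begin{equation}\label{bzero}
\partial_1^lb(0)\ge c\sum c_j\,3^{j(2r+l)},
\end{equation}
which gives \eqref{low}. The upper bound is Proposition \ref{upper}.
\end{proof}

Next we use the operators $T_j$ as values of a symbol. Testing on $w\otimes\bar w$, as we do below, is a standard device in the theory of operator spaces.

\begin{proposition}\label{nonsub}
If $A$ is not subhomogeneous, then $F\mapsto L_F$ has loss exactly $2r$.
\end{proposition}

\begin{proof}
For $S\in B(H)$ let $\bar Sf=\overline{S\bar f}$. Keep $T_j$ and $b$ from the previous proof, and write $b(X)=\int\check b(P)e^{iP\cdot X}dP$. The $B(H)$-valued functions $F_j(X)=\overline{\alpha_{-X}T_j}$ are smooth and satisfy \eqref{orth} in the supremum norm. Also
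\[
F(X):=\sum c_jF_j(X)=\int\overline{\check b(P)}\,e^{iP\cdot X}\,\bar w(P)\,dP .
\]
Consider the operator
\[
\Theta=\int(iP_1)^l\,\overline{\check b(P)}\;w(P)\otimes\bar w(P)\,dP\qquad\text{on }H\otimes H .
\]
Regard $H\otimes H$ as the space of kernels of Hilbert--Schmidt operators. Then $w(P)\otimes\bar w(P)$ is conjugation by $w(P)$, which translates Weyl symbols by $\sigma P$. So $\Theta$ is unitarily equivalent to convolution with an integrable function on $L^2(\R^{2r})$. Its norm is at least the modulus of the integral of that function. That is, $\|\Theta\|\ge|\partial_1^lb(0)|$.

Choose a projection $e$ of finite rank with $\|(1\otimes e)\Theta(1\otimes e)\|\ge\frac12\|\Theta\|$. This compression of $\Theta$ is the Weyl quantization of the matrix-valued function $\partial_1^l(eFe)$.

Since $A$ is not subhomogeneous, we can identify $eH$ with a subspace $K$ of $H_\pi$ for some irreducible $\pi$. Let $A_0$ be the $C^*$-algebra of those $a\in A$ for which $K$ reduces $\pi(a)$. By Kadison's transitivity theorem \cite[5.2.2]{Murphy}, every self-adjoint operator on $K$ is the restriction of $\pi(a)$ for some self-adjoint $a\in A$. Hence the $*$-homomorphism $A_0\to B(K)$, $a\mapsto\pi(a)|_K$, is onto. By the Choi--Effros theorem \cite{CE}, a surjective $*$-homomorphism onto a matrix algebra has a contractive linear right inverse. Call it $\gamma$.

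The $A$-valued functions $G_j(X)=\gamma(eF_j(X)e)$ satisfy \eqref{orth}. For $G=\sum c_jG_j$, applying $\pi$ and restricting to $K$ gives
\[
\|\partial_1^lL_G\|\ge\big\|\big(\partial_1^l(eFe)\big)^w\big\|\ge\tfrac12|\partial_1^lb(0)| .
\]
By \eqref{bzero} this is \eqref{low}. The upper bound is Proposition \ref{upper}.
\end{proof}

It remains to treat scalar symbols. For use in Chapter 4 we include the standard quantization $a(t,D)$. The random set below is Mandelbrot's fractal percolation. Step 2 is the usual second moment argument for convolutions and projections of random Cantor measures; see for instance \cite{SS}.

\begin{lemma}\label{random}
Let $\Op(a)$ denote either $a^w$ or $a(t,D)$, acting on $H$. There are $j_0,c,C_\beta>0$, depending only on $r$, $l$ and (for $C_\beta$) on $\beta$, with the following property. For every finitely supported sequence $c_j\ge0$, $j\ge j_0$, there are $a_j\in C_c^\infty(\R^{2r})$ with pairwise disjoint supports such that
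\[
\|\partial^\beta a_j\|_\infty\le C_\beta3^{j|\beta|},\qquad\Big\|\Op\Big(\partial_1^l\sum c_ja_j\Big)\Big\|\ge c\sum c_j\,3^{j(r+l)} .
\]
\end{lemma}

\begin{proof}
We use the functions $W_{z,z'}$, with centre $\mu(z,z')$ and frequency $\zeta=\sigma(z-z')$, given in \eqref{wig}. We take $j_0\ge2$, and fix $N$ larger than every $j$ with $c_j\ne0$.

\medskip\noindent\emph{Step 1: a random set.}
A \emph{cube of level $j$} is a set $3^j(\nu+[0,1)^{2r})$, $\nu\in\Z^{2r}$, contained in $[0,3^N)^{2r}$. Declare the cube of level $N$ to be \emph{kept}. Declare each cube of level $0,\dots,N-1$ to be \emph{kept} or \emph{removed}, independently, with probability $\frac12$ each. Let $\Lambda$ be the set of lattice points $z\in[0,3^N)^{2r}$ such that all cubes containing $z$ are kept.

Let $\varepsilon_z,\delta_z$ be further independent uniform signs, and put
\[
u=\sum_{z\in\Lambda}\varepsilon_z\varphi_z,\qquad v=\sum_{z\in\Lambda}\delta_z\varphi_z .
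\]
Averaging first over the signs, we get
\begin{equation}\label{uv}
\Ex\|u\|^2=\Ex\|v\|^2=(3^{2r}/2)^N .
\end{equation}

Let $\Omega$ be a cube of level $j+1$, with $j_0\le j<N$, and put $R=3^j$. We select three of its subcubes of level $j$:
\begin{itemize}
\item in the Weyl case, $Q$ is the central one and $Q^\pm=Q\pm Re_{r+1}$;
\item in the standard case, $Q$ is the one with the smallest coordinates, $Q^+=Q+2Re_{r+1}$ and $Q^-=Q+2Re_1$.
\end{itemize}
In both cases, $z\in Q^+$ and $z'\in Q^-$ imply $\zeta_1\ge R$ and $|\zeta|\le CR$. Let $Q^\circ$ be the cube concentric with $Q$ of half its side.

Call $\Omega$ \emph{good} if all cubes containing $\Omega$ are kept, $Q^+$ and $Q^-$ are kept, and $Q$ is removed. This has probability $2^{-(N-j+2)}$. The cubes $Q$ of distinct good $\Omega$, of any levels, are disjoint: each is removed, while all cubes strictly containing it are kept.

Write $\Ex_\Omega$ for expectation conditioned on $\Omega$ being good. Under this conditioning, $\Lambda^\pm=\Lambda\cap Q^\pm$ are independent, and each lattice point of $Q^\pm$ belongs to $\Lambda$ with probability $2^{-j}$.

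\medskip\noindent\emph{Step 2: counting pairs.}
For $h\in\frac12\Z^{2r}$, let $\nu(h)$ be the number of pairs $(z,z')\in\Lambda^+\times\Lambda^-$ with $\mu(z,z')=h$. Put $\kappa=2^{-j}R^r$. We claim that
\begin{equation}\label{count}
\Ex_\Omega\,\nu(h)^2\le C\kappa^4\quad\text{for all }h,
\end{equation}
and that for each $X\in Q^\circ$ there is an $h$ with $|X-h|\le2r$ and $\Ex_\Omega\,\nu(h)\ge c\kappa^2$.

For the second claim, take $h=\frac12\lfloor2X\rfloor$ in the Weyl case and $h=\lfloor X\rfloor$ in the standard case, with integer parts taken coordinatewise. At least $(R/4)^{2r}$ pairs of lattice points of $Q^+\times Q^-$ have centre $h$. Each lies in $\Lambda^+\times\Lambda^-$ with probability $4^{-j}$.

For \eqref{count}, let $z,\tilde z$ be lattice points, both in $Q^+$ or both in $Q^-$. Let $i\in\{0,\dots,j\}$ be least with $|z-\tilde z|_\infty<3^i$. The two points lie in different cubes at each level below $i$. So both belong to $\Lambda$ with conditional probability at most $2^{-(j+i)}$.

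In the Weyl case $z'=2h-z$, and the pair $(2h-z,2h-\tilde z)$ has the same $i$ as $(z,\tilde z)$. Since $3^{2r}>4$,
\[
\Ex_\Omega\,\nu(h)^2\le\sum_{i=0}^jR^{2r}(2\cdot3^i)^{2r}\,4^{-(j+i)}\le C\kappa^4 .
\]
In the standard case $\nu(h)=\nu^+\nu^-$, where $\nu^\pm$ counts the points of $\Lambda^\pm$ with $r$ prescribed coordinates. The two factors are independent. Since $3^r>2$,
\[
\Ex_\Omega(\nu^\pm)^2\le\sum_{i=0}^jR^r(2\cdot3^i)^r\,2^{-(j+i)}\le C\kappa^2 .
\]
This proves \eqref{count}.

\medskip\noindent\emph{Step 3: moments.}
Put
\[
Y_\Omega(X)=\sum_{z\in\Lambda^+}\sum_{z'\in\Lambda^-}\varepsilon_z\delta_{z'}\,\partial_1^lW_{z,z'}(X).
\]
For these pairs, \eqref{wig} gives $|\partial^\beta W_{z,z'}(X)|\le C_\beta R^{|\beta|}e^{-|X-\mu|^2/4}$. If $|X-\mu|\le2r$ and $j_0$ is large, it also gives $|\partial_1^lW_{z,z'}(X)|\ge cR^l$. Indeed, the term in which all derivatives fall on the exponential has modulus at least $cR^l$, and the others are $O(R^{l-1})$.

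The products $\varepsilon_z\delta_{z'}$ are orthonormal. So Step 2 yields
\begin{equation}\label{second}
\Ex_\Omega|Y_\Omega(X)|^2\ge c\kappa^2R^{2l}\quad(X\in Q^\circ),\qquad
\Ex_\Omega|\nabla Y_\Omega(X)|^2\le C\kappa^2R^{2l+2}\quad(X\in\R^{2r}).
\end{equation}
Khintchine's inequality, used twice, bounds the fourth moment of $\sum b_{zz'}\varepsilon_z\delta_{z'}$ by $9(\sum|b_{zz'}|^2)^2$. With Minkowski's inequality and \eqref{count}, this gives
\[
\Ex_\Omega|Y_\Omega(X)|^4\le CR^{4l}\,\Ex_\Omega\Big(\sum_he^{-|X-h|^2/2}\,\nu(h)\Big)^2\le C\kappa^4R^{4l}.
\]
H\"older's inequality, in the form $\Ex|Y|\ge(\Ex|Y|^2)^{3/2}(\Ex|Y|^4)^{-1/2}$, now shows that
\begin{equation}\label{first}
\Ex_\Omega|Y_\Omega(X)|\ge c\kappa R^l\qquad(X\in Q^\circ).
\end{equation}

\medskip\noindent\emph{Step 4: the symbols.}
Fix an even smooth probability density $\psi$ supported in the unit ball. For a constant $0<\eta<1$, let $\psi_j(X)=(R/\eta)^{2r}\psi(RX/\eta)$. For good $\Omega$ define
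\[
a_\Omega=\psi_j*\big(1_{Q^\circ}\,\overline{Y_\Omega}/|Y_\Omega|\big),
\]
with $0/0=0$. This function is supported in the interior of $Q$, and $\|\partial^\beta a_\Omega\|_\infty\le C_{\beta,\eta}R^{|\beta|}$. Moreover,
\[
\operatorname{Re}\int a_\Omega Y_\Omega\ge\int_{Q^\circ}\big(|Y_\Omega|-|\psi_j*Y_\Omega-Y_\Omega|\big).
\]
By \eqref{second} and the fundamental theorem of calculus, $\Ex_\Omega|\psi_j*Y_\Omega-Y_\Omega|\le C\eta\kappa R^l$ at every point. Fix $\eta$ so small that this is at most half of the lower bound in \eqref{first}. Then
\begin{equation}\label{gain}
\operatorname{Re}\,\Ex_\Omega\int a_\Omega Y_\Omega\ge cR^{2r}\kappa R^l .
\end{equation}
Let $a_j$ be the sum of the $a_\Omega$ over the good cubes of level $j+1$. By Step 1, the $a_j$ have disjoint supports and satisfy the required derivative bounds, for every outcome.

\medskip\noindent\emph{Step 5: the norm.}
Let $a=\sum c_ja_j$. Integration by parts gives
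\[
(-1)^l\ip u{\Op(\partial_1^la)v}=\sum_jc_j\sum_{\substack{\Omega\text{ good}\\ \text{of level }j+1}}\ \sum_{z,z'\in\Lambda}\varepsilon_z\delta_{z'}\int a_\Omega\,\partial_1^lW_{z,z'} .
\]
Given the kept and removed cubes, $a_\Omega$ depends only on the $\varepsilon_z$ with $z\in Q^+$ and the $\delta_{z'}$ with $z'\in Q^-$. So the terms with $z\notin Q^+$ or $z'\notin Q^-$ have mean zero. The remaining terms for $\Omega$ add up to $\int a_\Omega Y_\Omega$.

There are $3^{2r(N-j-1)}$ cubes of level $j+1$. By \eqref{gain}, the real part of the expectation is at least
\[
c\sum_jc_j\,3^{2r(N-j-1)}\,2^{-(N-j+2)}\,3^{2rj}\,2^{-j}\,3^{j(r+l)}=c'\,(3^{2r}/2)^N\sum_jc_j\,3^{j(r+l)} .
\]
On the other hand, $\Ex\,\|u\|\|v\|\le(3^{2r}/2)^N$ by \eqref{uv}. So at least one of the finitely many outcomes has $\|\Op(\partial_1^la)\|\ge c'\sum c_j3^{j(r+l)}$.
\end{proof}

\begin{corollary}\label{subexact}
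If $A$ is subhomogeneous, then $F\mapsto L_F$ has loss exactly $r$.
\end{corollary}

\begin{proof}
Multiply the functions $a_j$ of Lemma \ref{random}, for the Weyl quantization, by a fixed element of $A$ of norm one. Their disjoint supports give \eqref{orth}, and the lemma gives \eqref{low}. The upper bound is Corollary \ref{subhom}.
\end{proof}

\chapter{}

We assemble the proof of the main theorem and spell out some special cases. We then treat the characterization of Cordes.

\begin{proof}[Proof of Theorem \ref{main}]
The correspondence $L_F\mapsto F$ has loss exactly $2r$, by Proposition \ref{parity}. The correspondence $F\mapsto L_F$ has loss exactly $d(A)$, by Proposition \ref{nonsub} and Corollary \ref{subexact}. Apply Proposition \ref{transfer} to each.
\end{proof}

\begin{corollary}\label{cases}
Let $d=2r$ in part (a) of Theorem \ref{main} and $d=d(A)$ in part (b). The implication in question holds:
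\begin{enumerate}
\item from $C^k$ to $C^l$ if and only if $k\ge l+d+1$;
\item from $C^{k,\omega}$ to $C^l$ if and only if either $k>l+d$, or $k=l+d$ and $\int_0^1\omega(s)\,ds/s<\infty$;
\item for $\omega(t)=t^\gamma$ and $\tw(t)=t^{\gamma'}$, with $0<\gamma,\gamma'<1$, if and only if $k+\gamma\ge l+\gamma'+d$.
\end{enumerate}
\end{corollary}

\begin{proof}
Evaluate the integral in $(C_d)$. In the second case, recall that $\omega(s)\ge\omega(1)s$ for $s\le1$.
\end{proof}

\begin{observation}
When $(C_d)$ fails for $l=0$ and constant $\tw$, it is boundedness itself that fails, and not only continuity of the orbit. Indeed, the closed graph theorem also applies with all bounded operators, or all bounded continuous symbols, as target. The vectors in \eqref{orth}--\eqref{low} then contradict the resulting estimate. For example, for every modulus that fails the Dini condition, some scalar $a\in C^{r,\omega}(\R^{2r})$ has unbounded Weyl quantization.

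The examples for part (b) are $A$-valued, so that part also holds for $A$-valued symbols. If $J=0$, then $L_F$ is multiplication by $F$. In that case $F\mapsto L_F$ is an isometry of $\cB$ into $\cC$ with dense range, and there is no loss at all.
\end{observation}

Let $\tilde\cB$ be the $\R^{2n}$-space of bounded uniformly continuous functions $\R^{2n}\to M(A)$. Let $\tilde\cC$ be the $\R^{2n}$-space of all $T\in B^*(E)$ whose orbit $\alpha_{z,\zeta}T=U_{z,\zeta}^{-1}TU_{z,\zeta}$ is norm-continuous. The standard quantization of $e^{i(p\cdot x+q\cdot\xi)}$ is
\[
\lambda(p,q)g(x)=e^{ip\cdot x}g(x+q).
\]
We define the relation $T=a(x,D)$ by \eqref{LF}, with $\lambda(p,q)$ in place of $\lambda(p)$. As in Observation \ref{agree}, this is the usual meaning.

\begin{theorem}\label{cordes}
Let $A\ne0$ be any $C^*$-algebra. The map $a\mapsto a(x,D)$ is a bijection from $CB^\infty(\R^{2n},M(A))$ onto the Heisenberg-smooth operators in $B^*(E)$. The symbol is $A$-valued if and only if all slices of the operator lie in $A$. Moreover, each of the following statements is equivalent to $(C_n)$:
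\begin{enumerate}
\item[(a)] every $T\in\tilde\cC^{k,\omega}$ equals $a(x,D)$ for some $a\in\tilde\cB^{l,\tw}$;
\item[(b)] every $a\in\tilde\cB^{k,\omega}$ is the symbol of some $T\in\tilde\cC^{l,\tw}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\alpha_{z,\zeta}\lambda(p,q)=e^{i(p\cdot z+q\cdot\zeta)}\lambda(p,q)$. By irreducibility, the $\lambda(p,q)$ span a weak*-dense subspace of $B(L^2(\R^n))$. These two facts are all that the proof of Lemma \ref{kato} used about $\lambda$. So that lemma holds here, with $U_{z,\zeta}$ in place of $\tau_x$ in (a) and $a(z,\zeta)$ in place of $F(z-J\zeta)$ in (b).

In Lemma \ref{test}, keep $u$ and take $v$ equal to $1$ for $|x|\le2R$ and supported in $|x|\le4R$. Then $\|u\|\|v\|\le CR^n$, and $\ip u{\lambda(p,q)v}=\Phi(p/R)$ for $|(p,q)|\le R$. The proof of Proposition \ref{upper} now shows that both correspondences have loss at most $n$. The first two assertions follow as in Theorem \ref{smooth}.

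By Proposition \ref{transfer}, it remains to show that both losses are exactly $n$. For $a\mapsto a(x,D)$ this is Lemma \ref{random} with $r=n$, used as in Corollary \ref{subexact}.

For the other direction, choose $f$ and a real $g$ such that $\hat f$ and $g$ belong to $C_c^\infty(\{1<|x|<2\})$, with $\partial_1^lf(0)=1$ and $\int g=1$. Put
\[
f_j=3^{jn/2}f(3^j\,\cdot),\qquad g_j=3^{-jn/2}g(3^{-j}\,\cdot),\qquad T_j=f_j\ip{g_j}{\,\cdot\,}.
\]
The operator $\partial^\beta T_j$ is a fixed linear combination of operators $Bf_j\ip{B'g_j}{\,\cdot\,}$, where $B,B'$ are words in the $x_i$ and $D_i$ of total length $|\beta|$. Each of these has norm at most $C_\beta3^{j|\beta|}$. As $j$ varies, the $Bf_j$ have disjoint Fourier supports and the $B'g_j$ have disjoint supports. This gives \eqref{orth}.

The symbol of $T_j$ is $a_j(x,\xi)=e^{-ix\cdot\xi}f_j(x)\int g_j(y)e^{iy\cdot\xi}dy$. So $a_j(x,0)=3^{jn}f(3^jx)$ and $\partial_1^la_j(0,0)=3^{j(n+l)}$. This gives \eqref{low}.
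\end{proof}

\appendix
\chapter{}

This appendix proves Proposition \ref{transfer}. Fix $\chi\in C_c^\infty(\R^n)$, supported in the unit ball and equal to $1$ near $0$. Put $\theta(p)=\chi(p)-\chi(3p)$, $\Delta_0=\chi(D)$, and $\Delta_j=\theta_{3^j}(D)$ for $j\ge1$. By strong continuity, $x=\sum_j\Delta_jx$ for every $x\in X$.

\begin{lemma}\label{LP}
(a) $\|\Delta_jx\|\le C\,3^{-jk}\omega(3^{-j})\|x\|_{k,\omega}$ for $j\ge0$. Also $\|\Delta_jx\|\le C\,3^{-jk}\max_{|\beta|=k}\|\partial^\beta x\|$ for $j\ge1$.

(b) If a correspondence has loss at most $d$, then $(\Delta_jx)^\sharp$ is smooth and
\[
\|\partial^\beta(\Delta_jx)^\sharp\|\le C_\beta\,3^{j(d+|\beta|)}\|\Delta_jx\| .
\]
\end{lemma}

\begin{proof}
(a) The case $j=0$ is clear. Write $\theta=\sum_{|\beta|=k}(ip)^\beta\theta^\beta$, where the $\theta^\beta\in C_c^\infty$ vanish near $0$. For $R=3^j$, $j\ge1$, we get $\Delta_jx=R^{-k}\sum\theta_R^\beta(D)\partial^\beta x$. This gives the second inequality. The kernel $\kappa$ of $\theta^\beta$ has integral zero, so
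\[
\|\theta^\beta_R(D)\partial^\beta x\|\le\int|\kappa(z)|\,\|\alpha_{z/R}\partial^\beta x-\partial^\beta x\|\,dz\le C\omega(1/R)\|x\|_{k,\omega}.
\]

(b) Choose $\tilde\chi\in C_c^\infty$ equal to $1$ on the unit ball, and let $R=3^j$. Then $\Delta_jx=\tilde\chi_R(D)\Delta_jx$, so $(\Delta_jx)^\sharp=\tilde\chi_R(D)(\Delta_jx)^\sharp$ is smooth. Apply the definition of loss to $\partial^\beta\Delta_jx=R^{|\beta|}((ip)^\beta\tilde\chi)_R(D)\Delta_jx$.
\end{proof}

\begin{lemma}\label{lac}
Suppose that a finite family $(x_j)$ satisfies \eqref{orth} with $M\ge k+1$. Then $x=\sum3^{-jk}\omega(3^{-j})x_j$ satisfies $\|x\|_{k,\omega}\le C$, with $C$ independent of the size of the family.
\end{lemma}

\begin{proof}
For $|\beta|\le k$, \eqref{orth} gives $\|\partial^\beta x\|\le C\omega(1)$. Let $|\beta|=k$ and $z\ne0$. Split $x=x'+x''$, where $x'$ collects the terms with $3^j|z|\le1$. Since $\omega(t)/t$ is nonincreasing,
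\[
\|\alpha_z\partial^\beta x'-\partial^\beta x'\|\le|z|\sum_i\|\partial_i\partial^\beta x'\|\le C|z|\max_{3^j|z|\le1}3^j\omega(3^{-j})\le C\omega(|z|).
\]
Since $\omega$ is nondecreasing, $\|\partial^\beta x''\|\le C\omega(|z|)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer}]
Put
\[
b_j=3^{j(l+d-k)}\omega(3^{-j}),\qquad\Psi(t)=\sum_{j\ge0}\min\{1,3^jt\}\,b_j .
\]
The integral in $(C_d)$ is comparable to $\Psi(t)$.

(a) Let $\|x\|_{k,\omega}\le1$ and $y_j=(\Delta_jx)^\sharp$. By Lemma \ref{LP}, $\|\partial^\beta y_j\|\le C_\beta3^{j(|\beta|-l)}b_j$. Since $\sum b_j=\Psi(1)<\infty$, the series $y=\sum y_j$ converges in $Y^l$. The graph is closed, so $y=x^\sharp$. For $|\beta|=l$ and $|z|\le1$,
\[
\|\alpha_z\partial^\beta y-\partial^\beta y\|\le C\sum_j\min\{1,3^j|z|\}\,b_j\le C\tw(|z|).
\]
For $|z|>1$ the bound is trivial.

(b) By the closed graph theorem, $\|x^\sharp\|_{l,\tw}\le C\|x\|_{k,\omega}$. Take $M=k+l+d+3$, and let $j_0$ serve for both $l$ and $l+1$ in Definition \ref{loss}. We apply that definition with $c_j=3^{-jk}\omega(3^{-j})$ on a finite interval of indices. Write $x=\sum c_jx_j$ and $y=x^\sharp$. By Lemma \ref{lac}, $\|y\|_{l,\tw}\le C$, independently of the interval.

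First take the interval $h\le j\le N$. Let $R=\epsilon3^h$, where $0<\epsilon<1$ and $h$ is so large that $R\ge1$. The kernel of $\chi$ has integral one, so
\[
\|\partial_1^ly-\chi_R(D)\partial_1^ly\|\le C\tw(1/R)\le C\epsilon^{-1}\tw(3^{-h}).
\]
By \eqref{orth}, $\|x\|\le Cc_h$. So the upper bound on the loss gives
\[
\|\chi_R(D)\partial_1^ly\|\le CR^{l+d}c_h=C\epsilon^{l+d}b_h .
\]
By \eqref{low}, $c\sum_{j=h}^Nb_j\le C\epsilon^{-1}\tw(3^{-h})+C\epsilon^{l+d}b_h$. As $d\ge1$, a small fixed $\epsilon$ lets us absorb the last term. Letting $N\to\infty$, we obtain
\begin{equation}\label{tail}
\sum_{j\ge h}b_j\le C\tw(3^{-h})\qquad\text{for all large }h .
\end{equation}

Next take the interval $j_0\le j\le h$, and use \eqref{low} with $l+1$ in place of $l$. With $B=\sum_{j=j_0}^h3^jb_j$, it gives $\|\partial_1^{l+1}y\|\ge cB$. By \eqref{orth} and Lemma \ref{LP}(a), $\|\Delta_ix_j\|\le C\min\{1,3^{(j-i)M}\}$. Summing the bounds of Lemma \ref{LP}(b) over $i$ gives $\|\partial_1^{l+2}x_j^\sharp\|\le C3^{j(d+l+2)}$. Hence $\|\partial_1^{l+2}y\|\le C3^hB$. Taylor's formula gives
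\[
t\|\partial_1^{l+1}y\|\le\|\alpha_{te_1}\partial_1^ly-\partial_1^ly\|+\tfrac12t^2\|\partial_1^{l+2}y\| .
\]
For $t=\epsilon3^{-h}$ this implies $c\epsilon3^{-h}B\le C\tw(3^{-h})+C\epsilon^23^{-h}B$. With a small fixed $\epsilon$, we obtain
\begin{equation}\label{head}
3^{-h}\sum_{j=j_0}^h3^jb_j\le C\tw(3^{-h}).
\end{equation}

The terms with $j<j_0$ contribute $O(3^{-h})=O(\tw(3^{-h}))$ to $\Psi(3^{-h})$. So \eqref{tail} and \eqref{head} show that $\Psi(3^{-h})\le C\tw(3^{-h})$ for large $h$. Since $\Psi$ and $\tw$ are moduli, $(C_d)$ follows.
\end{proof}

\chapter{}

We list the standard facts about quantization that were used above. See \cite[Chapters 1 and 2]{Folland}, where the normalization is different.

Let $H=L^2(\R^r)$, with variable $t$, and let $D=-i\nabla_t$. For $P=(p,q)\in\R^{2r}$ put $\sigma P=(q,-p)$ and
\[
w(P)f(t)=e^{i(p\cdot t+q\cdot D)}f(t)=e^{ip\cdot(t+q/2)}f(t+q).
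\]
These unitaries act irreducibly, and
\begin{equation}\label{ccr}
w(P)w(P')=e^{iP'\cdot\sigma P/2}\,w(P+P').
\end{equation}
For $f,g\in S(\R^r)$, the Wigner function $W^w_{f,g}\in S(\R^{2r})$ is defined by $\int e^{iP\cdot X}W^w_{f,g}(X)\,dX=\ip f{w(P)g}$. The Weyl quantization is given by $\ip f{a^wg}=\int a\,W^w_{f,g}$. Thus $e^{iP\cdot X}$ is quantized to $w(P)$.

A constant multiple of $a\mapsto a^w$ is unitary from $L^2(\R^{2r})$ onto the Hilbert--Schmidt operators. It takes the Schwartz symbols onto the operators with Schwartz kernel. We have
\begin{equation}\label{covw}
\alpha_Z(a^w):=a(\cdot+Z)^w=w(\sigma Z)^*\,a^w\,w(\sigma Z).
\end{equation}
For Schwartz $a$ and $\cI f(t)=f(-t)$, we have the Grossmann--Royer formula
\begin{equation}\label{par}
a(0)=2^r\Tr(\cI\,a^w).
\end{equation}

The coherent states are $\varphi_z=w(\sigma z)\varphi_0$, where $\varphi_0(t)=\pi^{-r/4}e^{-|t|^2/2}$. They are unit vectors, and $(2\pi)^{-r}\int|\ip{\varphi_z}f|^2dz=\|f\|^2$.

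Let $\Op(a)$ be $a^w$ or $a(t,D)$. Then $\ip{\varphi_z}{\Op(a)\varphi_{z'}}=\int a\,W_{z,z'}$, where
\begin{equation}\label{wig}
W_{z,z'}(X)=\gamma(z,z')\,e^{-i\zeta\cdot(X-\mu)}\,g(X-\mu),\qquad\zeta=\sigma(z-z'),\quad|\gamma(z,z')|=1 .
\end{equation}
For $z=(x,\xi)$ and $z'=(x',\xi')$, the centre $\mu=\mu(z,z')$ and the profile $g$ are as follows.
\begin{itemize}
\item In the Weyl case, $\mu=(z+z')/2$ and $g(X)=\pi^{-r}e^{-|X|^2}$. This follows from \eqref{ccr} and $\ip{\varphi_0}{w(P)\varphi_0}=e^{-|P|^2/4}$.
\item In the standard case, $\mu=(x,\xi')$ and $g(s,\eta)=(2\pi)^{-r/2}e^{is\cdot\eta}\varphi_0(s)\varphi_0(\eta)$. This follows from $W_{z,z'}(s,\eta)=(2\pi)^{-r/2}e^{is\cdot\eta}\,\overline{\varphi_z(s)}\,\hat\varphi_{z'}(\eta)$.
\end{itemize}
In both cases $g$ vanishes nowhere, and $|\partial^\beta g(X)|\le C_\beta e^{-|X|^2/4}$.

\end{document}
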